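\documentclass[pre,aps,onecolumn]{revtex4-1}
\usepackage{amssymb,amsmath}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Exact large-size asymptotics of the Lyapunov exponent for globally coupled positive multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tangent dynamics of turbulent globally coupled maps is commonly modeled by independent random multipliers $\mu$. For positive multipliers, Velasco, L\'opez, and Paz\'o argued that the largest Lyapunov exponent $\lambda(N)$ converges as a power of the size $N$ in two parameter regimes, and more slowly in a third one, which they left open. We determine the asymptotics of this model rigorously. At every coupling $\epsilon$ the limit is $\ln\av\mu$ and the convergence is algebraic, with exponent $\gamma=\min(\alpha-1,1)$. Here $\alpha$ solves $(1-\epsilon)^\alpha\av{\mu^\alpha}=\av\mu^\alpha$ and always exceeds one. It generally differs from the Fokker-Planck value used before. We obtain the amplitude of the power law, a logarithmic factor at $\alpha=2$, and the asymptotics of the diffusion coefficient and of the generalized Lyapunov exponents. The third regime does not exist asymptotically. Logarithmic convergence occurs in a crossover at weak coupling, whose scaling function we derive in closed form.
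\end{abstract}

\maketitle

\section{Introduction}

Finite-size scaling is the usual way to extract the properties of high-dimensional chaos from systems of accessible size. For globally coupled maps (GCMs) in the turbulent state~\cite{kaneko}, the correct scaling form is disputed even for the largest Lyapunov exponent (LE).

Takeuchi et al.~\cite{takeuchi} introduced a random multiplier (RM) model of the tangent dynamics, and predicted from it that $\lambda_\infty-\lambda(N)\simeq c/\ln N$. Velasco, L\'opez, and Paz\'o~\cite{vlp} studied the same model with positive multipliers. They identified $\lambda_\infty=\ln\av\mu$ and proposed
\begin{equation}
\lambda_\infty-\lambda(N)\simeq c\,N^{-\gamma},\qquad \gamma=\min(\alpha-1,1),
\label{law}
\end{equation}
where $\alpha$ is the tail index of the Lyapunov vector components. Their argument treats the components as independent, truncates a logarithm at second order, and takes $\alpha$ from a Fokker-Planck equation. It does not determine $c$. For broadly distributed multipliers it gives $\alpha<1$, and Eq.~\eqref{law} becomes meaningless. In this ``regime III'' their simulations suggested logarithmic laws for the LE and for its diffusion coefficient.

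In this paper we dispense with all three approximations. We prove that a power law holds at every coupling, we correct its exponent, and we compute its amplitude. We do the same for the fluctuations of the finite-time LE. We then prove that a logarithmic law holds when the coupling is of order $1/\ln N$, with a scaling function that joins it to the power law.

Several related results should be acknowledged. In continuous time and with Gaussian noise, the RM model is the mean-field model of Bouchaud and M\'ezard~\cite{bm}, whose finite-size behavior was examined in~\cite{medo}. For that model Bernard, Bouchaud, and Le Doussal~\cite{bbl} pointed out a crossover when $\ln N$ is comparable to the inverse coupling. Power-law tails of linear random recursions are due to Kesten~\cite{kesten} and Goldie~\cite{goldie}, and the large deviations of their time sums were found in~\cite{bdmz}. The three rates $N^{1-\alpha}$, $N^{-1}\ln N$, and $N^{-1}$ are familiar from populations with independent heavy-tailed offspring numbers~\cite{schweinsberg,huillet}. Exact finite-size cumulants are also known for some solvable fronts and polymers~\cite{bdmm,cmr}. Those solvable models are regenerated at each time step. The RM model is not, and the main task below is to control its memory uniformly in time.

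\section{Random multiplier model}

The model reads
\begin{equation}
v_i^{t+1}=\mu_i^t\left[(1-\epsilon)v_i^t+\epsilon\bar v^t\right],\qquad i=1,\dots,N,
\label{model}
\end{equation}
where the bar is the average over $i$ and $0<\epsilon<1$. The $\mu_i^t$ are independent copies of a positive, nonconstant random variable $\mu$, with $\av{\mu^k}<\infty$ for all real $k$. This covers the three densities of Ref.~\cite{vlp}:
\begin{itemize}
\item bi-delta: $\mu=b$ with probability $1/b$, and $\mu=b/(b-1)$ otherwise;
\item log-normal: $\ln\mu$ is a centered Gaussian of variance $a^2$;
\item log-uniform: $\ln\mu$ is uniform in $[-m,m]$.
\end{itemize}

We start from $v_i^0=1$. The matrices in Eq.~\eqref{model} are positive, so $\bar v^t$ is a norm of their product. The LE~\cite{fk}, the diffusion coefficient, and the generalized LEs are
\begin{equation}
\lambda(N)=\lim_{t\to\infty}\frac{\av{\ln\bar v^t}}{t},\qquad
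d(N)=\lim_{t\to\infty}\frac{\mathrm{var}(\ln\bar v^t)}{t},\qquad
L(q)=\lim_{t\to\infty}\frac{\ln\av{(\bar v^t)^q}}{t}.
\end{equation}
Our estimates apply equally to upper and lower limits in $t$. We write
\begin{equation}
\Delta(N)=\ln\av\mu-\lambda(N).
\end{equation}
The symbol $\simeq$ means that the ratio of the two sides tends to one.

\section{Main results}

Define
\begin{equation}
\xi=\frac{\mu}{\av\mu},\qquad A=(1-\epsilon)\xi,\qquad \sigma^2=\mathrm{var}(\xi),\qquad \chi(p)=\av{A^p}.
\end{equation}
The function $\chi$ is strictly convex, with $\chi(0)=1$ and $\chi(1)=1-\epsilon$. Let $\alpha$ be the positive root of
\begin{equation}
\chi(\alpha)=1,
\label{alpha}
\end{equation}
with $\alpha=\infty$ if there is none. Convexity forces $\alpha>1$ for every density and every coupling.

With $A_1,A_2,\dots$ independent copies of $A$, set
\begin{equation}
Y=\epsilon\,(1+A_1+A_1A_2+\cdots).
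\end{equation}
When $\alpha\le2$ we assume that $\ln A$ is not confined to a lattice $h\mathbb Z$. This always holds for the log-normal and log-uniform densities. For the bi-delta density it excludes only countably many $\epsilon$ at each $b>2$. For $\alpha\le2$ we also define
\begin{equation}
G=\av{Y^\alpha-(Y-\epsilon)^\alpha},\qquad
K=\frac{G^2}{\alpha\,\chi'(\alpha)\,(1-\epsilon)^\alpha}.
\label{K}
\end{equation}
Both constants are positive and finite, and involve a single unit only. We prove the following five statements. In the first four, $\epsilon$ is fixed and $N\to\infty$.

\begin{enumerate}
\item In regime I, $\alpha>2$,
\begin{equation}
\Delta(N)\simeq\frac{\sigma^2\epsilon(2-\epsilon)}{2[1-(1-\epsilon)^2(1+\sigma^2)]}\,\frac1N .
\label{r1}
\end{equation}

\item In regime II, $1<\alpha<2$,
\begin{equation}
\Delta(N)\simeq\frac{\pi K}{\sin[\pi(\alpha-1)]}\,N^{1-\alpha}.
\label{r2}
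\end{equation}

\item On the border $\alpha=2$, where $G=\epsilon(2-\epsilon)$,
\begin{equation}
\Delta(N)\simeq K\,\frac{\ln N}{N}.
\label{rb}
\end{equation}
These three cases are exhaustive, so $\lambda_\infty=\ln\av\mu$ and there is no regime III.

\item The fluctuations obey the same scaling, with ratios that depend only on $\beta=\min(\alpha,2)$. For every $q<1$,
\begin{equation}
\frac{L(q)-q\lambda_\infty}{\Delta(N)}\to-\frac{q\,\Gamma(\beta-q)}{\Gamma(\beta)\Gamma(1-q)},\qquad
\frac{d(N)}{\Delta(N)}\to2[\psi(\beta)-\psi(1)],
\label{fluct}
\end{equation}
where $\psi=\Gamma'/\Gamma$.

\item Let $\kappa=\av{\xi\ln\xi}>0$. If $N\to\infty$ and $\epsilon\to0$ with $\epsilon\ln N/\kappa\to s\in(0,\infty)$, then
\begin{equation}
\Delta(N)\simeq\frac{\kappa\,s^*}{\ln N},\qquad s^*e^{-s^*}=s\,e^{-s}.
\label{cross}
\end{equation}
Here $s^*$ is the root different from $s$, and $s^*=1$ if $s=1$. No lattice condition is needed.
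\end{enumerate}

The index used in Ref.~\cite{vlp} is $\alpha_{\rm FP}=-2\av{\ln A}/\mathrm{var}(\ln A)$. It is the root of $\ln\chi$ truncated after the second cumulant of $\ln A$. It is therefore exact for log-normal multipliers, but not in general. Table~\ref{tab} compares the two indices. The values below one that defined regime III are produced by the truncation.

\begin{table}[h]
\caption{Fokker-Planck index, exact index from Eq.~\eqref{alpha}, and crossover size $N_\times=e^{\kappa/\epsilon}$ (i.e., $s=1$), all for $\epsilon=0.02$. The entries are rounded evaluations of these formulas.}
\begin{tabular}{lcccc}
\hline\hline
Density & $\alpha_{\rm FP}$ & $\alpha$ & $\kappa$ & $N_\times$\\
\hline
Bi-delta, $b=3$ & 1.44 & 1.34 & 0.059 & $2\times10^{1}$\\
Bi-delta, $b=4$ & 1.33 & 1.14 & 0.144 & $1\times10^{3}$\\
Log-normal, $a=1$ & 1.04 & 1.04 & 0.500 & $7\times10^{10}$\\
Log-uniform, $m=2$ & 0.92 & 1.04 & 0.479 & $3\times10^{10}$\\
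Log-uniform, $m=4$ & 0.73 & 1.02 & 1.082 & $3\times10^{23}$\\
\hline\hline
\end{tabular}
\label{tab}
\end{table}

\section{The Lyapunov vector and its localization}

We remove the mean growth by setting
\begin{equation}
z_i^t=\av\mu^{-t}[(1-\epsilon)v_i^t+\epsilon\bar v^t],\qquad M_t=\bar z^t=\av\mu^{-t}\bar v^t .
\end{equation}
Equation~\eqref{model} becomes
\begin{equation}
z_i^{t+1}=A_i^tz_i^t+\epsilon M_{t+1},\qquad
M_{t+1}=M_t+\frac1N\sum_i(\xi_i^t-1)z_i^t .
\label{z}
\end{equation}
Thus $M_t$ is a martingale, and $\Delta=-\lim_t\av{\ln M_t}/t$. With $\Pi_i(t',t)=A_i^{t'}\cdots A_i^{t-1}$ and $\Pi_i(t,t)=1$, iteration gives
\begin{equation}
z_i^t=z_i^0\,\Pi_i(0,t)+\epsilon\sum_{t'=1}^tM_{t'}\Pi_i(t',t).
\label{solved}
\end{equation}
Note that $M_{t'}$ is independent of $\Pi_i(t',t)$.

\subsection{Decoupled units}

Replacing $M$ by one in Eq.~\eqref{z} gives the independent chains
\begin{equation}
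y_i^{t+1}=A_i^ty_i^t+\epsilon ,
\end{equation}
whose stationary law is that of $Y$. Let $\|\cdot\|_p$ denote the $L^p$ norm. By Minkowski's inequality, $\|Y\|_p<\infty$ for $1\le p<\alpha$. Stationarity gives $\av Y=1$ and, if $\alpha>2$,
\begin{equation}
\av{Y^2}=\frac{\epsilon(2-\epsilon)}{1-\chi(2)} .
\label{Y2}
\end{equation}

We use Theorem 4.1 of Ref.~\cite{goldie}. Suppose that $A>0$, that $\ln A$ is not confined to a lattice, that $\av{A^\alpha}=1$, and that $\av{A^\alpha|\ln A|}$ and $\av{|B|^\alpha}$ are finite. Then there is a unique law for which $X$, independent of $(A,B)$, is distributed as $AX+B$. Its tail satisfies
\begin{equation}
\lim_{x\to\infty}x^\alpha\Pr(X>x)=\frac{\av{(AX+B)_+^\alpha-(AX)_+^\alpha}}{\alpha\av{A^\alpha\ln A}},
\label{goldie}
\end{equation}
where $x_\pm=\max(\pm x,0)$. Taking $B=\epsilon$ we find, for $\alpha\le2$,
\begin{equation}
\Pr(Y>x)\simeq c_Y\,x^{-\alpha},\qquad c_Y=\frac{G}{\alpha\chi'(\alpha)} .
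\label{tail}
\end{equation}

\subsection{Finite populations}

The mean $M_t$ does not stay close to one forever, so we compare $z$ with $y$ only over blocks of $T$ steps. Let $\omega_N$ be $N^{1-\alpha}$, $N^{-1}\ln N$, or $N^{-1}$, according to whether $\alpha<2$, $\alpha=2$, or $\alpha>2$. Fix
\begin{equation}
0<\nu<\min\left\{\frac{\beta-1}{4},\frac{|\ln(1-\epsilon)|}{8\ln\av{\xi^2}}\right\},\qquad
p=\beta-\frac\nu4,\qquad T=\lfloor N^\nu\rfloor,\qquad\eta=N^{1-p}.
\label{choice}
\end{equation}
Then $1<p<2$ and $r=\chi(p)^{1/p}<1$. Moreover,
\begin{equation}
T^2\eta\le1,\qquad \eta\,T^{-1/p}=o(\omega_N),\qquad T\omega_N\to0 .
\label{scales}
\end{equation}
From now on $N$ is large, and $C$ denotes constants that do not depend on $N$, on time, or on the initial vector.

Call a vector $z$ admissible if $\bar z=1$ and all $z_i\ge\epsilon$. The normalized vector $\hat z^t=z^t/M_t$ is always admissible. We measure localization by
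\begin{equation}
\Phi(z)=\frac1N\sum_iz_i^p,\qquad 1\le\Phi\le\eta^{-1}.
\end{equation}
Start Eq.~\eqref{z} from any admissible $z^0$, and write $\Phi=\Phi(z^0)$. Drive the chains $y_i^t$ with the same multipliers, from independent stationary initial values. Then $M_t-1=S_t+R_t$, where
\begin{equation}
S_t=\frac1N\sum_{t'<t}\sum_i(\xi_i^{t'}-1)y_i^{t'},\qquad
R_t=\frac1N\sum_{t'<t}\sum_i(\xi_i^{t'}-1)(z_i^{t'}-y_i^{t'}).
\end{equation}

The norm $\|M_t-1\|_p$ increases with $t$, since $M_t$ is a martingale. Subtracting from Eq.~\eqref{solved} its analogue for $y$, we get for $t\le T$
\begin{equation}
\|z_i^t-y_i^t\|_p\le r^t(z_i^0+C)+C\|M_T-1\|_p .
\label{zy}
\end{equation}
Both $S_T$ and $R_T$ are sums of martingale differences, ordered first by time and then by site. For such sums, and for $1\le p\le2$, the von Bahr--Esseen inequality~\cite{vbe} states that $\av{|\sum_jX_j|^p}\le2\sum_j\av{|X_j|^p}$. Hence
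\begin{equation}
\av{|S_T|^p}\le CT\eta,\qquad
\av{|R_T|^p}\le C\eta\left[\Phi+T\av{|M_T-1|^p}\right].
\end{equation}
We insert these bounds in $M_T-1=S_T+R_T$. Since $T\eta\to0$, the last term can be absorbed on the left-hand side. Using also $T^2\eta\le1$, we obtain
\begin{equation}
\av{|M_T-1|^p}\le C\eta(T+\Phi),\qquad \av{|R_T|^p}\le C\eta\Phi .
\label{lin}
\end{equation}
In particular, Eq.~\eqref{zy} gives $\|z_i^T\|_p\le C$ for every admissible $z^0$.

We must also exclude small values of $M_t$. Let $\mathbf 1=(1,\dots,1)$. Appendix~\ref{appA} constructs an event $\Omega$ on which
\begin{equation}
M_t(\mathbf 1)\ge\tfrac12,\qquad M_t(z^0)\ge\tfrac\epsilon2\qquad(t\le T),
\label{omega}
\end{equation}
where the argument indicates the initial vector. It also shows that the complement of $\Omega$ contributes less than any power of $N$ to any fixed positive or negative moment of $M_T$.

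On $\Omega$ we have $M_T^{q-p}\le C$ for fixed $q<1$. Also $\av{M_T^q}\ge1/C$, by Eq.~\eqref{omega} if $q\ge0$ and by Jensen's inequality if $q<0$. Together with $\|z_i^T\|_p\le C$, this gives
\begin{equation}
\av{M_T^q\,\Phi(\hat z^T)}\le C\av{M_T^q}\qquad\text{for every admissible }z^0 .
\label{regen}
\end{equation}
This is the estimate that makes our analysis uniform in time. For $q=0$ it says that, however localized the initial vector is, $\av\Phi\le C$ one block later.

As a first consequence, apply Eqs.~\eqref{zy} and~\eqref{lin} to the following block. They show that $\hat z_i^t$ converges in law to $Y$ as $N\to\infty$, uniformly for $t\ge2T$. The normalized component $v_i^t/\bar v^t$ therefore converges in law to $(Y-\epsilon)/(1-\epsilon)$, and Eq.~\eqref{tail} describes its tail.

\section{Regimes I and II: Power-law convergence}

\subsection{Growth over one block}

We need $\av{F(M_T)}$ for the three functions
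\begin{equation}
F_0(x)=x-1-\ln x,\qquad F_{\rm g}(x)=x^q-1-q(x-1)\quad(q<1),\qquad F_{\rm d}(x)=\ln^2x .
\end{equation}
For each of them, put $f(x)=F(1+x)$ when $x\ge\epsilon/2-1$. Extend $f$ to the real line so that its first three derivatives are bounded. Note that $f(0)=f'(0)=0$, so $|f'(x)|\le C\min(1,|x|)\le C|x|^{p-1}$.

By Eq.~\eqref{omega}, we may replace $F(M_T)$ by $f(S_T+R_T)$, with an error smaller than any power of $N$. H\"older's inequality and Eq.~\eqref{lin} then give
\begin{equation}
|\av{f(S_T+R_T)-f(S_T)}|\le C\left(\|S_T\|_p^{p-1}\|R_T\|_p+\|R_T\|_p^p\right)\le C\eta T^{1-1/p}\Phi .
\end{equation}

The remaining average $\av{f(S_T)}$ involves only decoupled units. It is evaluated in Appendix~\ref{appB} by removing the terms of $S_T$ one at a time. The outcome is
\begin{equation}
\left|\av{F(M_T)}-TJ_N[F]\right|\le C\eta T^{1-1/p}\,\Phi ,
\label{block}
\end{equation}
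with
\begin{equation}
J_N[F]=N\left\langle f\!\left(\frac{YV}{N}\right)-f\!\left(\frac{YAV'}{N}\right)\right\rangle,\qquad V=\xi-1+AV' .
\label{J}
\end{equation}
Here $Y$, $\xi$, and $V'$ are independent, and $V'$ has the same law as $V$. By Eq.~\eqref{scales}, the error in Eq.~\eqref{block} is $o(T\omega_N)\Phi$.

Substitution shows that $(Y-1)/(1-\epsilon)$ solves the fixed-point equation for $V$. Hence $V$ has this law. In particular, $V\ge-1$ and $\av V=0$. For $\alpha\le2$, its tail constant is $c_Y(1-\epsilon)^{-\alpha}$.

\subsection{Exponent and amplitude}

We first justify taking the limit inside the average over $V$. For real $v,v'$, the bound on $f'$ gives
\begin{equation}
N\av{|f(Yv/N)-f(Yv'/N)|}\le C|v-v'|(1+|v|+|v'|)\,N\av{\min(Y/N,Y^2/N^2)} .
\label{dom}
\end{equation}
By Eqs.~\eqref{Y2} and~\eqref{tail}, $N\av{\min(Y/N,Y^2/N^2)}\le C\omega_N$. For $v=V$ and $v'=AV'$ we have $v-v'=\xi-1$, so the prefactor is integrable. Dominated convergence yields
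\begin{equation}
\frac{J_N[F]}{\omega_N}\to\av{\phi(V)-\phi(AV')},\qquad
\phi(v)=\lim_{N\to\infty}\frac{N}{\omega_N}\av{f(Yv/N)} .
\end{equation}
The function $\phi$ is found from
\begin{equation}
\av{f(Yv/N)}=\int_0^\infty vf'(vx)\Pr(Y>Nx)\,dx .
\label{parts}
\end{equation}

For $\alpha>2$, Taylor's formula and dominated convergence give $\phi(v)=\frac12F''(1)\av{Y^2}v^2$. For $\alpha=2$, the range $1/N<x<1$ dominates Eq.~\eqref{parts} and gives $\phi(v)=F''(1)c_Yv^2$. In both cases we need
\begin{equation}
\av{V^2-(AV')^2}=\av{(\xi-1)^2+2(\xi-1)AV'}=\sigma^2 .
\end{equation}
At $\alpha=2$, Eq.~\eqref{alpha} implies $\sigma^2=G/(1-\epsilon)^2$, so that $\sigma^2c_Y=K$.

For $1<\alpha<2$, Eqs.~\eqref{tail} and~\eqref{parts} give
\begin{equation}
\phi(v)=c_Y\left(I_+v_+^\alpha+I_-v_-^\alpha\right),\qquad I_\pm=\pm\int_0^\infty f'(\pm x)\,x^{-\alpha}dx .
\end{equation}
The term with $I_-$ drops out. Indeed, $V_-$ is bounded and $\av{A^\alpha}=1$, so $\av{(AV')_-^\alpha}=\av{V_-^\alpha}$. For the other term we apply Eq.~\eqref{goldie} a second time, now with $B=\xi-1$. Since the tail constant of $V$ is already known,
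\begin{equation}
\av{V_+^\alpha-(AV')_+^\alpha}=\alpha\chi'(\alpha)\,c_Y(1-\epsilon)^{-\alpha}=G(1-\epsilon)^{-\alpha}.
\end{equation}
Collecting the three cases,
\begin{equation}
\frac{J_N[F]}{\omega_N}\to
\begin{cases}
K\int_0^\infty F'(1+x)\,x^{-\alpha}dx,&1<\alpha<2,\\[2pt]
K\,F''(1),&\alpha=2,\\[2pt]
\frac12\sigma^2\av{Y^2}\,F''(1),&\alpha>2 .
\end{cases}
\label{Jlim}
\end{equation}
The integrals follow from the beta integral
\begin{equation}
\int_0^\infty\left[(1+x)^{-k}-1\right]x^{-\alpha}dx=\frac{\Gamma(1-\alpha)\Gamma(\alpha-1+k)}{\Gamma(k)},\qquad k>0 .
\label{betaint}
\end{equation}
Setting $k=1$ shows that the integral for $F_0$ equals $\pi/\sin[\pi(\alpha-1)]$.

We now join the blocks. Let $X_j=\ln(M_{(j+1)T}/M_{jT})$. Given the past, $e^{X_j}$ is distributed as $M_T$ started from $\hat z^{jT}$, and it has mean one. Thus $\av{X_j}=-\av{F_0(e^{X_j})}$. Equation~\eqref{regen} with $q=0$ gives $\av{\Phi(\hat z^{jT})}\le C$ for all $j$. Then Eq.~\eqref{block} yields
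\begin{equation}
\av{X_j}=-TJ_N[F_0]+o(T\omega_N)
\end{equation}
uniformly in $j$. We sum over $j$ and let time go to infinity at fixed $N$, obtaining $\Delta=J_N[F_0]+o(\omega_N)$. With Eqs.~\eqref{Y2} and~\eqref{Jlim}, this proves Eqs.~\eqref{r1}--\eqref{rb}.

The lattice condition was not used in Eq.~\eqref{block}. Without it, Eq.~\eqref{dom} still gives $|J_N|\le C\eta$. Hence $0\le\Delta\le CN^{1-p}$, with $p$ arbitrarily close to $\beta$. Logarithmic convergence at fixed $\epsilon$ is therefore impossible in the lattice case too.

\subsection{Generalized Lyapunov exponents}

The ratio $\av{M_{(j+1)T}^q}/\av{M_{jT}^q}$ is the average of $1+F_{\rm g}(e^{X_j})$ when the past is weighted by $M_{jT}^q$. By Eq.~\eqref{regen}, applied to the preceding block, the weighted average of $\Phi(\hat z^{jT})$ is at most $C$. The ratio is therefore $1+TJ_N[F_{\rm g}]+o(T\omega_N)$, uniformly in $j$. Since $T\omega_N\to0$, taking logarithms gives
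\begin{equation}
L(q)-q\lambda_\infty=J_N[F_{\rm g}]+o(\omega_N).
\end{equation}
For $\alpha<2$ we use Eq.~\eqref{betaint} with $k=1-q$. For $\alpha\ge2$ we use $F_{\rm g}''(1)=q(q-1)$. This proves the first limit in Eq.~\eqref{fluct}.

\subsection{Diffusion coefficient}

Here the correlations between blocks must be controlled. Define
\begin{equation}
h_n(z)=\av{\ln M_{nT}(z)}-\av{\ln M_{nT}(\mathbf 1)} .
\end{equation}
Appendix~\ref{appC} shows that, uniformly in $n$,
\begin{equation}
h_n(z)^2\le C\eta\,\Phi(z).
\label{h}
\end{equation}
Revealing the blocks one by one writes $\ln M_{nT}-\av{\ln M_{nT}}$ as a sum of $n$ orthogonal martingale increments $D_j$. Each $D_j$ equals $X_j+h_{n-j-1}(\hat z^{(j+1)T})$ minus its conditional mean given the first $j$ blocks.

The conditional mean of $X_j$ is $h_1(\hat z^{jT})+\av{\ln M_T(\mathbf 1)}$, and the last term is $O(T\omega_N)$. Equations~\eqref{regen}, \eqref{h}, and~\eqref{scales} then give
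\begin{equation}
\|D_j-X_j\|_2\le C(\eta^{1/2}+T\omega_N)=o(\sqrt{T\omega_N}).
\end{equation}
On the other hand, $\av{X_j^2}=TJ_N[F_{\rm d}]+o(T\omega_N)$ by Eq.~\eqref{block}. It follows that $d(N)=J_N[F_{\rm d}]+o(\omega_N)$.

For $\alpha<2$, the integral for $F_{\rm d}$ is $-2$ times the derivative of Eq.~\eqref{betaint} with respect to $k$ at $k=1$. For $\alpha\ge2$ we use $F_{\rm d}''(1)=2$. This proves the second limit in Eq.~\eqref{fluct}.

\section{Regime III as a crossover}

We now let $\epsilon$ depend on $N$. Put $\tau=\ln N/\kappa$ and suppose that $\epsilon\tau\to s$. Define
\begin{equation}
W(t',t)=\frac1N\sum_i\xi_i^{t'}\cdots\xi_i^{t-1},\qquad W_n=W(0,n).
\end{equation}
For $z^0=\mathbf 1$, inserting Eq.~\eqref{solved} in $M_t=N^{-1}\sum_i\xi_i^{t-1}z_i^{t-1}$ gives the exact renewal equation
\begin{equation}
M_t=(1-\epsilon)^{t-1}W(0,t)+\sum_{n=1}^{t-1}\epsilon(1-\epsilon)^{n-1}\,W(t-n,t)\,M_{t-n}.
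\label{renewal}
\end{equation}
In each term, $W(t-n,t)$ is independent of $M_{t-n}$.

The variable $W_n$ is the normalized partition function of a random energy model~\cite{rem}, which freezes at $n=\tau$. This suggests cutting off the sum at $n=\tau$, in the spirit of the heuristic analysis of Ref.~\cite{bbl}. Doing so leads to $H(\tau\Delta)=1$, where
\begin{equation}
H(x)=s\int_0^1e^{(x-s)u}du .
\end{equation}
The function $H$ is increasing, and it equals one at $x=s^*$. We now prove that $\tau\Delta\to s^*$ by two matching bounds.

\subsection{Upper bound on the Lyapunov exponent}

We use fractional moments, as in the theory of disordered pinning~\cite{dglt}. Fix $0<x<s^*$ and set $\theta=1-\tau^{-1/2}$. Subadditivity of the power $\theta$ in Eq.~\eqref{renewal} gives
\begin{equation}
\av{M_t^\theta}\le\epsilon^{-\theta}k_t+\sum_{n=1}^{t-1}k_n\av{M_{t-n}^\theta},\qquad
k_n=[\epsilon(1-\epsilon)^{n-1}]^\theta\av{W_n^\theta}.
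\label{frac}
\end{equation}
Jensen's inequality gives $\av{W_n^\theta}\le1$. Subadditivity also gives
\begin{equation}
\av{W_n^\theta}\le N^{1-\theta}\av{\xi^\theta}^n=\exp\left\{\kappa\sqrt\tau\left[1-\frac n\tau\left(1+O(\tau^{-1/2})\right)\right]\right\}.
\end{equation}

Consider the sum $\sum_nk_ne^{\theta xn/\tau}$. For any fixed $u_1>1$, the second bound makes the total contribution of $n>u_1\tau$ vanish. Since $\epsilon^\theta\simeq s/\tau$, the first bound controls the other terms by a Riemann sum. Letting $u_1\downarrow1$, the upper limit of the sum is at most $H(x)<1$.

For large $N$ the sum is thus below one, and induction in Eq.~\eqref{frac} gives $\av{M_t^\theta}\le\epsilon^{-\theta}e^{-\theta xt/\tau}$ for all $t$. Since $\theta\av{\ln M_t}\le\ln\av{M_t^\theta}$, we conclude that $\tau\Delta\ge x$.

\subsection{Lower bound on the Lyapunov exponent}

Fix $x>s^*$, and choose $u_0<1$ such that $s\int_0^{u_0}e^{(x-s)u}du>1$. We first show that $\av{\ln W_n}\to0$ uniformly for $n\le u_0\tau$.

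The derivative of $\ln\av{\xi^k}$ at $k=1$ is $\kappa$. We can therefore pick $k\in(1,2)$ with $u_0\ln\av{\xi^k}<(k-1)\kappa$. The von Bahr--Esseen inequality then gives, for some $c>0$,
\begin{equation}
\av{|W_n-1|^k}\le CN^{1-k}\av{\xi^k}^n\le CN^{-c}.
\end{equation}
If $W_n\ge1/2$, we use $\ln W_n\ge-2|W_n-1|$. Otherwise we use $\ln W_n\ge N^{-1}\sum_i\sum_{t<n}\ln\xi_i^t$, whose $L^2$ norm is at most $Cn$. By the Cauchy--Schwarz inequality,
\begin{equation}
0\ge\av{\ln W_n}\ge-CN^{-c/2}\ln N .
\end{equation}

The geometric mean $\mathcal G(X)=\exp\av{\ln X}$ is multiplicative and superadditive on positive random variables. For $t>u_0\tau$, Eq.~\eqref{renewal} therefore implies
\begin{equation}
\mathcal G(M_t)\ge\sum_{1\le n\le u_0\tau}\epsilon(1-\epsilon)^{n-1}\mathcal G(W_n)\,\mathcal G(M_{t-n}).
\end{equation}
By the choice of $u_0$, the sum $\sum_{n\le u_0\tau}\epsilon(1-\epsilon)^{n-1}\mathcal G(W_n)e^{xn/\tau}$ exceeds one for large $N$. Induction gives $\mathcal G(M_t)\ge c_Ne^{-xt/\tau}$ for some $c_N>0$. Hence $\tau\Delta\le x$, which completes the proof of Eq.~\eqref{cross}.

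\subsection{Matching with the power law}

For $s\gg1$ we have $s^*\simeq se^{-s}$, and the right-hand side of Eq.~\eqref{cross} reduces to $\epsilon N^{-\epsilon/\kappa}$. This can be checked against Eq.~\eqref{r2}, which was derived independently.

As $\epsilon\to0$, Eq.~\eqref{alpha} gives $\alpha-1\simeq\epsilon/\kappa$ and $\chi'(\alpha)\to\kappa$. For $\alpha\le2$, the mean value theorem, together with $Y\ge\epsilon$ and $\av Y=1$, gives
\begin{equation}
\alpha\,\epsilon^\alpha\chi(\alpha-1)\le G\le\alpha\epsilon .
\end{equation}
Hence $G\simeq\epsilon$, and the amplitude in Eq.~\eqref{r2} is asymptotic to $\epsilon$, as required.

For $s\ll1$ we have instead $s^*\simeq\ln(1/s)$. Equation~\eqref{cross} is then a $1/\ln N$ law with a very slowly varying coefficient. If the limiting curve is fitted locally to $(\ln N)^{-\delta}$, the effective exponent is
\begin{equation}
\delta=1-\frac{d\ln s^*}{d\ln s}=1+\frac{1-s}{s^*-1}.
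\label{delta}
\end{equation}
It tends to $1$ as $s\to0$, equals $2$ at $s=1$, and diverges as $s\to\infty$.

\section{Discussion}

\subsection{Positive multipliers}

The relation $\gamma=\min(\alpha-1,1)$ proposed in Ref.~\cite{vlp} is correct, provided that $\alpha$ is taken from Eq.~\eqref{alpha}. It then holds in the whole parameter space. The change is substantial: for the bi-delta density with $b=4$ and $\epsilon=0.02$, the exponent is $0.14$ instead of $0.33$. In regime II the amplitude cannot be obtained from a second-order expansion of the logarithm, because Eq.~\eqref{Jlim} involves the function $F$ at all $x>1$.

Our results also answer the questions raised in Ref.~\cite{vlp} about regime III. The limiting distribution of the vector components exists and has $\alpha>1$. Neither $\Delta(N)$ nor $d(N)$ follows a power of $\ln N$ at fixed coupling.

Table~\ref{tab} suggests why this was not seen. For the log-uniform density with $m=2$ and $m=4$, the simulated sizes, of order $10^6$ at most, lie far below $N_\times$. In that range Eq.~\eqref{delta} gives an effective exponent between 1 and 2 that depends on the parameters. This agrees qualitatively with the drifting exponents reported there. We have run no simulations, and we have not determined the subleading terms needed for a quantitative comparison at those sizes.

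Although $\gamma$ is nonuniversal, the ratios in Eq.~\eqref{fluct} are fixed by $\gamma$ alone. In particular,
\begin{equation}
\frac{d(N)}{\lambda_\infty-\lambda(N)}\to2[\psi(1+\gamma)-\psi(1)] .
\end{equation}
This relation contains no adjustable amplitude.

\subsection{Scope of the results}

The proofs concern the RM model, as does the theory of Refs.~\cite{takeuchi,vlp}. They do not cover deterministic GCMs, whose multipliers are correlated through the mean field. Nor do they cover multipliers of both signs, since positivity is used in Eq.~\eqref{omega} and in the renewal bounds. Finally, when $\alpha\le2$ and $\ln A$ lies on a lattice, we have proved only the upper bound $\Delta\le CN^{1-p}$ at fixed coupling. There the tail of $Y$ has log-periodic oscillations~\cite{kevei}, and for $\alpha<2$ we expect the amplitude to oscillate as well.

\appendix

\section{Small values of the mean}
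\label{appA}

Iterating Eq.~\eqref{renewal} gives the following representation. Cut the interval $[0,t]$ at each of the times $1,\dots,t-1$, independently with probability $\epsilon$. Then $M_t(\mathbf 1)$ is the average, over the cuts, of the product of $W$ over the resulting pieces.

Let $\ell=\lfloor\ln N/(8\ln\av{\xi^2})\rfloor$. Define $\Omega$ as the event that $W(t',t)\ge1-N^{-1/4}$ for all intervals in $[0,T]$ of length at most $\ell$.

Each such $W$ is an average of $N$ independent positive variables with mean one and second moment at most $N^{1/8}$. Chernoff's bound, with $e^{-x}\le1-x+x^2/2$ for $x\ge0$, gives
\begin{equation}
\Pr(W<1-N^{-1/4})\le\exp(-N^{3/8}/2).
\end{equation}
There are at most $T\ell$ intervals, so $\Pr(\Omega^c)\le\exp(-N^{1/4})$.

The cuts leave a piece longer than $\ell$ with probability at most $T(1-\epsilon)^\ell$. On $\Omega$ we therefore have, for $t\le T$,
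\begin{equation}
M_t(\mathbf 1)\ge[1-T(1-\epsilon)^\ell]\,(1-N^{-1/4})^T .
\end{equation}
The right-hand side tends to one by Eq.~\eqref{choice}. Linearity and positivity give $\epsilon M_t(\mathbf 1)\le M_t(z^0)\le NM_t(\mathbf 1)$ for admissible $z^0$. This proves Eq.~\eqref{omega}.

Finally, $M_T(\mathbf 1)$ is a convex combination of products of $T$ independent copies of $\xi$. Hence $\av{M_T(\mathbf 1)^k}\le\av{\xi^k}^T$ for $k\le0$ and for $k\ge1$. By the Cauchy--Schwarz inequality, $\Omega^c$ contributes at most $N^C\exp(CT-N^{1/4}/2)$ to any fixed moment of $M_T(z^0)$. Since $\nu<1/4$, this is smaller than any power of $N$.

\section{Derivation of Eq.~\eqref{block}}
\label{appB}

It remains to show that $|\av{f(S_T)}-TJ_N|\le C\eta T^{1-1/p}$. Order the $NT$ terms of $S_T$ first by site and then by time. Fix the term $(i,t)$, and abbreviate $y=y_i^t$, $\xi=\xi_i^t$, $A=A_i^t$, and $n=T-t-1$. For $t'>t$,
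\begin{equation}
y_i^{t'}=yA\,\Pi_i(t+1,t')+\epsilon\sum_{t''=t+1}^{t'}\Pi_i(t'',t').
\label{split}
\end{equation}
The term $(i,t)$ is $x_1$, and the sum of all later terms is $x_2+U$, where
\begin{equation}
x_1=\frac{y(\xi-1)}N,\qquad x_2=\frac{yAV_n}N,\qquad
V_n=\sum_{t'=t+1}^{T-1}(\xi_i^{t'}-1)\Pi_i(t+1,t').
\end{equation}
The variable $U$ collects the contribution of the last sum in Eq.~\eqref{split} and all terms from sites $j>i$.

By construction, $y$, $\xi$, and the pair $(V_n,U)$ are mutually independent. Minkowski's inequality gives $\|V_n\|_p\le C$. The last sum in Eq.~\eqref{split} lies between $0$ and $y_i^{t'}$, so the von Bahr--Esseen inequality gives $\|U\|_p^p\le CT\eta$.

Telescoping gives
\begin{equation}
\av{f(S_T)}=\sum_{(i,t)}\av{f(x_1+x_2+U)-f(x_2+U)} .
\end{equation}
We write each increment as
\begin{equation}
f(x_1+x_2)-f(x_2)+x_1f'(U)+\int_0^{x_1}\left[f'(x_2+w+U)-f'(x_2+w)-f'(U)\right]dw .
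\label{incr}
\end{equation}
The term $x_1f'(U)$ has zero mean, because $\av{\xi-1}=0$.

Since $f'(0)=0$ and $f''$ is bounded and Lipschitz, we have $|f'(x+U)-f'(x)-f'(U)|\le C|U|\min(1,|x|)$. The integral in Eq.~\eqref{incr} is therefore bounded by
\begin{equation}
C|x_1|\,|U|\,(|x_1|+|x_2|)^{p-1}\le CN^{-p}y^p(1+\xi)^p\,(1+|V_n|)^{p-1}|U| .
\end{equation}
By independence and H\"older's inequality, its mean is at most $CN^{-p}(T\eta)^{1/p}$. The sum over the $NT$ terms is at most $C(T\eta)^{1+1/p}$. Since $T\eta\le1/T$, this is at most $C\eta T^{1-1/p}$.

Lastly, continue the series $V_n$ to infinite time and call the result $V'$. Then $\|V'-V_n\|_p\le Cr^n$, and $\xi-1+AV'$ has the same law as $V'$. Replacing $V_n$ by $V'$ changes $f(x_1+x_2)-f(x_2)$ by at most $C|x_1|\,|yA(V'-V_n)/N|^{p-1}$. The mean of this change is at most $CN^{-p}r^{n(p-1)}$, and its sum over $(i,t)$ is at most $C\eta$. After the replacement, every term has mean $J_N/N$. This proves the claim.

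\section{Derivation of Eq.~\eqref{h}}
\label{appC}

By linearity and the exchangeability of the sites, $M_t(z)/M_t(\mathbf 1)$ has mean $\bar z=1$. Jensen's inequality gives $h_n\le0$. Also $h_0=0$, so let $n\ge1$.

Run the dynamics from $z$ and from $\mathbf 1$ with the same multipliers and the same chains $y$. Set
\begin{equation}
\varrho=\min_i\frac{z_i^T(z)}{z_i^T(\mathbf 1)}\ge\epsilon,\qquad
E=\max_{t\le T}|M_t(z)-M_t(\mathbf 1)|=\max_{t\le T}|R_t(z)-R_t(\mathbf 1)| .
\end{equation}
Positivity gives $M_{nT}(z)\ge\varrho\,M_{nT}(\mathbf 1)$, and hence $|h_n|\le\av{(1-\varrho)_+}/\epsilon$. Doob's inequality and Eq.~\eqref{lin} give $\av E\le C(\eta\Phi)^{1/p}$.

On $\Omega$ we have $M_t(z)\ge(1-2E)M_t(\mathbf 1)$ for all $t\le T$. Equation~\eqref{solved} then yields
\begin{equation}
z_i^T(z)\ge(1-2E)\left[z_i^T(\mathbf 1)-\Pi_i(0,T)\right].
\end{equation}
Moreover, $z_i^T(\mathbf 1)\ge\epsilon M_T(\mathbf 1)\ge\epsilon/2$ on $\Omega$. It follows that
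\begin{equation}
(1-\varrho)_+\le2E+\frac2\epsilon\sum_i\Pi_i(0,T)
\end{equation}
on this event. The last sum has mean $N(1-\epsilon)^T$. Both this mean and $\Pr(\Omega^c)$ are smaller than any power of $N$. Therefore $|h_n|\le C(\eta\Phi)^{1/p}$. Since $\eta\Phi\le1$ and $p<2$, Eq.~\eqref{h} follows.

\end{document}
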